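\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Wd}{W^{\mathrm{diag}}}
\newcommand{\Wo}{W^{\mathrm{off}}}

\begin{document}
\title{Mixing in $\mathrm{Bun}_2(\PP^1)$ over every finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

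\begin{abstract}
A line bundle on a hyperelliptic curve over $\F_q$ determines a measure on pairs of rank two bundles on the projective line. Shende and Tsimerman classified the limits of these measures for large $q$, assuming a bound on Betti numbers which Sawin later proved.

We give an elementary proof of the classification, valid for every $q$. We count pairs of divisors whose sum lies in a given class, and show by Brun's pure sieve that, apart from an explicit diagonal term, the count barely changes when one degree goes up and the other goes down. These relations determine the limit measure. The deepest input is the Riemann Hypothesis for curves.
\end{abstract}
\maketitle

\section{Introduction}

A quadratic extension of a global field $k$ determines a torus in $\PGL_2$, and hence a compact orbit in the adelic quotient of $\PGL_2$. For $k=\Q$, Duke proved that the resulting packets of Heegner points equidistribute \cite{Du}. Michel and Venkatesh proposed pairing each point of a packet with its translate by a given ideal class. Their mixing conjecture predicts that the two points become independent as the least norm of an ideal in the class grows \cite{MV}.

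Over $\Q$, one line of attack is dynamical. Under splitting conditions it handles classes of small norm \cite{EMiV} and, in the absence of Siegel zeros, all classes \cite{Kh}. Another uses $L$-functions, and treats the discrete spectrum under the Riemann and Ramanujan hypotheses \cite{BBK}. A recent preprint of Kim treats the whole modular surface by averaging over split primes and counting embeddings of lattices \cite{Ki}.

Over $\F_q(t)$, the known proof is geometric. Shende and Tsimerman \cite{ST} use perverse sheaves to compute the upper cohomology of intersections of theta loci, and appeal to ergodic theory for small shifts. Their result was conditional on an exponential bound for Betti numbers. Sawin proved that bound using characteristic cycles in characteristic $p$, which gives mixing for $q>28^4$ \cite{Sa}. Here we replace all three steps by one counting argument.

We start with $\PGL_2$. Fix any prime power $q$. The set $\Bun_2(\PP^1)$ of rank two bundles modulo twists is identified with $\N=\{0,1,\dots\}$ by $\oO(i)\oplus\oO(j)\mapsto|i-j|$. The natural probability measure $\mu$, proportional to $1/\#\Aut$, is
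\begin{equation}\label{eq:mu}
\mu(0)=\tfrac12(1-q^{-1}),\qquad \mu(d)=\tfrac12q^{1-d}(1-q^{-2})\quad(d\ge1).
\end{equation}
Let $\pi:C\to\PP^1$ be a hyperelliptic curve of genus $g$ over $\F_q$. Put $\cP(C)=\Pic(C)/\pi^*\Pic(\PP^1)$, and let $\mu_C$ be the distribution of $\pi_*M$ for $M$ uniform in $\cP(C)$.

\begin{theorem}\label{thm:duke}\cite{ST}
As $g\to\infty$, the measures $\mu_C$ converge to $\mu$.
\end{theorem}

Now consider $\PGL_2\times\PGL_2$. For $L\in\cP(C)$, let $\mu_{C,L}$ be the distribution of
\[
(\pi_*M,\ \pi_*(M\otimes L))\in\Bun_2(\PP^1)\times\Bun_2(\PP^1).
\]
Two kinds of limit occur. For $\epsilon\in\Z/2$, let $\mu^\epsilon$ be the restriction of $2\,\mu\times\mu$ to the pairs with $d+d'\equiv\epsilon$. For an effective divisor $F$ on $\PP^1$, the Hecke measure $\mu_F$ is the distribution of $(V,V')$, where $V$ has distribution $\mu$ and $V'\subset V$ is uniform among the subsheaves with $V/V'\cong\oO_F$.

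\begin{theorem}\label{thm:main}
Let $C_i$ be hyperelliptic curves over $\F_q$ with genus tending to infinity. Let $L_i\in\cP(C_i)$, and let $R_i$ be an effective divisor of least degree in the class $L_i$.
\begin{enumerate}
\item If $\deg R_i\to\infty$ and $\deg R_i\equiv\epsilon \pmod 2$ for all $i$, then $\mu_{C_i,L_i}\to\mu^\epsilon$.
\item If $\pi_*R_i=F$ for all $i$, then $\mu_{C_i,L_i}\to\mu_F$.
\end{enumerate}
\end{theorem}

If $\deg R_i$ does not tend to infinity, some subsequence falls under (2), since $\PP^1$ has finitely many effective divisors of each degree. Thus Theorem \ref{thm:main} is the main theorem of Shende and Tsimerman \cite[Thm.~4.4]{ST}, without the cohomological hypothesis or the lower bound on $q$. In this form it is their Conjecture 1.2.

Call an effective divisor on $C$ \emph{reduced} if it contains no fibre $\pi^*p$; multiplicities are allowed. Let $R$ be an effective divisor of least degree in the class $L$, and consider pairs $(D_1,D_2)$ of reduced divisors of degrees $m,n$ whose sum has class $L$. Such a pair is \emph{diagonal} if $D_1+D_2-R$ is the pullback of a divisor on $\PP^1$. Write $\Wd(m,n)$ for the number of diagonal pairs and $\Wo(m,n)$ for the number of others. Our main estimate is:

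\begin{theorem}\label{thm:shift}
There is an absolute $c>0$ such that, for $m=g+1+a$ and $n=g+1+b$,
\[
\Wo(m,n)-\Wo(m-1,n+1)\ll_{q,a,b}q^g g^{-c},
\]
uniformly in $C$ and $L$.
\end{theorem}

The idea is that $D_1$ and $D_2$ usually have about $\log g$ closed points each. Their sum then has about $2^{2\log g}=g^{1.38\ldots}$ subdivisors, which share only about $2g$ possible degrees, so adjacent degrees should occur almost equally often. An upper bound sieve suffices to prove this. We never evaluate $\Wo$ directly: a short lemma shows that these relations and Theorem \ref{thm:duke} leave only one possible limit measure.

Several ingredients are borrowed. The proof of Theorem \ref{thm:duke} is the zeta function argument of \cite{ST}. Sieves were brought to the mixing problem in \cite{Kh}, and \cite{BBK} sieve the values of the binary form attached to the shift, as we do. Counting subdivisors of a given degree is the problem of Hooley's $\Delta$-function \cite{H2}. Playing the rarity of the relevant integers against cancellation among their divisors goes back to \cite{H1}, and is close to the use of twisted $\Delta$-functions in \cite{BT1,BT2}. Our treatment of subset sums follows ideas of \cite{MT} and especially \cite{FGK}.

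We neither use nor reprove the cohomological results of \cite{ST,Sa}. For large $q$ and large shifts, those also give an error term exponentially small in $g$, which this method does not.

Section \ref{sec:geom} translates the problem into the language of divisors. Section \ref{sec:arith} proves Theorem \ref{thm:shift}, and Section \ref{sec:eq} deduces Theorems \ref{thm:duke} and \ref{thm:main}. Appendix \ref{sec:hecke} contains the one computation we need about $\mu_F$.

\section{Geometry of reduced divisors on hyperelliptic curves}\label{sec:geom}

Points are closed points, and divisors are defined over $\F_q$. We write $|p|=q^{\deg p}$, use a bar for the hyperelliptic involution, and write $D\cap D'$ for the largest common subdivisor. Let $h=\#\Pic^0(C)$. A curve over a finite field has a divisor of degree one, so $\#\cP(C)=2h$.

\subsection{Line subbundles}

Define the \emph{index} of a saturated line subbundle $\ell\subset V$ to be $\deg V-2\deg\ell$. For $a\in\Z$, let $E_a(V)$ be the number of such subbundles of index $a$. This is a function on $\Bun_2(\PP^1)=\N$.

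\begin{lemma}\label{lem:E}
For $d\ge0$, the function $E_{-d}$ is supported at $d$, with value $1$ if $d>0$ and $q+1$ if $d=0$. For $a>0$,
\[
E_a(d)=\begin{cases}
q^{a+1}(1-q^{-2})& d<a,\ d\equiv a \pmod 2,\\
q^{a+1}& d=a,\\
0&\text{otherwise.}
\end{cases}
\]
For every $a\in\Z$, the mean of $E_a$ is $\mu(E_a)=\frac12q^{a+1}(1-q^{-2})$.
\end{lemma}

\begin{proof}
Twist so that $\ell\cong\oO$ and $V=\oO(i)\oplus\oO(j)$, with $i+j=a$ and $i-j=d$. We are counting pairs of binary forms of degrees $i,j$ without common zero, up to scalars. If $j<0$, there is one when $i=0$ and none otherwise. If $j=0$, there are $q+1$ when $i=0$ and $q^{a+1}$ otherwise. If $j>0$, M\"obius inversion over the common factor gives $(q^{a+2}-(1+q)q^a+q^{a-1})/(q-1)=q^{a+1}(1-q^{-2})$. The mean follows from \eqref{eq:mu}.
\end{proof}

\begin{notation}
For a signed measure $\lambda$ on $\N^2$, let $\lambda[a,b]$ be the finite sum
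\[
\lambda[a,b]=\sum_{d,d'}\lambda(d,d')E_a(d)E_b(d').
\]
\end{notation}

\subsection{Reduced divisors}

A reduced divisor involves at most one of the two points over a split point of $\PP^1$, contains each ramified point at most once, and contains no inert point. So each of its points has the same degree as its image. Every divisor is uniquely a reduced divisor plus a pullback, and the pullback is effective if the divisor is.

\begin{lemma}\label{lem:dict}
The class $M\in\cP(C)$ contains exactly $E_a(\pi_*M)$ reduced divisors of degree $g+1+a$.
\end{lemma}

\begin{proof}
By Riemann--Roch, $\deg\pi_*M=\deg M-g-1$. Both numbers therefore vanish unless $M$ has a representative of degree $g+1+a$. For that representative, $E_a(\pi_*M)$ counts nowhere vanishing sections of $\pi_*M$ up to scalars. A section of $\pi_*M$ vanishes at $p$ exactly when the corresponding section of $M$ vanishes on $\pi^*p$.
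\end{proof}

\subsection{Pairs of reduced divisors}

Fix $L$ and $R$ as in the introduction, and put $r=\deg R$ and $F=\pi_*R$. By minimality $R$ is reduced. Also $r\le g+1$, since line bundles of degree $g$ or $g+1$ have sections. From now on $a,b$ are fixed, $m=g+1+a$ and $n=g+1+b$. We take $g$ large. Implied constants may depend on $q,a,b$, but not on $C$ or $L$.

In $\cP(C)$ we have $M^{-1}=\overline M$, and $\pi_*\overline M\cong\pi_*M$. So $\mu_{C,L}$ is also the distribution of $(\pi_*M,\pi_*(L\otimes M^{-1}))$. It is supported on $d+d'\equiv r \pmod 2$, and Lemma \ref{lem:dict} gives
\begin{equation}\label{eq:count}
2h\,\mu_{C,L}[a,b]=\Wd(m,n)+\Wo(m,n).
\end{equation}
All terms vanish unless $a+b\equiv r\pmod 2$, which we now assume.

\begin{lemma}\label{lem:diag}
$\Wd(m,n)$ is the number of reduced $D_1$ of degree $m$ with $\deg(D_1\cap R)=(r+a-b)/2$.
\end{lemma}

\begin{proof}
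A pair is diagonal exactly when $D_2$ is the reduced part of $R-D_1$. Put $R'=D_1\cap R$. The divisor $(R-R')+\overline{(D_1-R')}$ differs from $R-D_1$ by a pullback. It is reduced, because $R-R'$ and $D_1-R'$ are reduced and disjoint. Its degree is $r+m-2\deg R'$, and this must equal $n$.
\end{proof}

Put $e=(m+n-r)/2$ and $e'=e+r-g-1$. Then $e\ge g/2-O(1)$ and $e+e'=g+O(1)$. Let $\cD$ be the set of effective divisors $D$ of degree $m+n$ and class $L$ such that $D-R$ is not a pullback.

\begin{lemma}\label{lem:param}
There is a splitting $\pi_*\oO(R)=\oO\sigma_1\oplus\oO(r-g-1)\sigma_2$, where $\sigma_1$ is the section with divisor $R$. The elements of $\cD$ are the divisors of the sections
\[
x\sigma_1+y\sigma_2,\qquad x\in H^0(\PP^1,\oO(e)),\quad 0\ne y\in H^0(\PP^1,\oO(e')),
\]
each occurring $q-1$ times. In particular $\#\cD\ll q^g$.
\end{lemma}

\begin{proof}
As $R$ is reduced, $\sigma_1$ spans a subbundle of $\pi_*\oO(R)$. The quotient is $\oO(r-g-1)$, and the extension splits because $r\le g+1$. Twisting by $\oO(e)$ describes all effective divisors of degree $m+n$ and class $L$. Such a divisor differs from $R$ by a pullback exactly when its section is $\sigma_1$ times a rational section of $\oO(e)$, that is, when $y=0$.
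\end{proof}

\section{Arithmetic of reduced divisors on hyperelliptic curves}\label{sec:arith}

\subsection{The zeta function}

Put $s_k=\#C(\F_{q^k})-q^k-1$. Recall that
\[
Z_C(u)=\sum_{D\ge0}u^{\deg D}=\frac{P_C(u)}{(1-u)(1-qu)},\qquad P_C(u)=\exp\sum_{k\ge1}\frac{s_ku^k}{k},
\]
where $P_C$ is a polynomial and $h=q^gP_C(1/q)$. The double cover gives $|s_k|\le 2q^k$, and the Riemann Hypothesis for curves \cite{We} says that $|s_k|\le2gq^{k/2}$. So the number $N_k$ of points of degree $k$ on $C$ satisfies
\begin{equation}\label{eq:pnt}
N_k\ll q^k/k,\qquad N_k=q^k/k+O(gq^{k/2}).
\end{equation}

\begin{lemma}\label{lem:zeta}
We have $h\gg q^g(\log g)^{-2}$. If $H$ is a fixed rational function without poles in $|u|<1$, then as $g\to\infty$, uniformly for $k\ge g/3$, the coefficient of $u^k$ in $H(u)Z_C(u)$ is
\[
\big(H(1/q)+o(1)\big)\,\frac{h\,q^{k+1-g}}{q-1}.
\]
\end{lemma}

\begin{proof}
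Use the first bound on $s_k$ when $q^{k/2}\le g$, and the second otherwise. This gives $|\log P_C(1/q)|\le2\log\log g+O(1)$, and $\log P_C(u)\ll\sqrt g$ on $|u|=q^{-3/4}$. Move Cauchy's integral for the coefficient out to this circle. The pole at $1/q$ gives the main term, and the remaining integral is $\ll q^{3k/4}\exp(O(\sqrt g))$.
\end{proof}

\begin{corollary}\label{cor:reduced}
Fix an effective divisor $G$ on $\PP^1$, and let $R'$ be reduced with $\pi_*R'=G$. As $g\to\infty$,
\[
\frac1{2h}\#\{D\text{ reduced}:\ \deg D=g+1+a,\ D\ge R'\}\longrightarrow\frac{\mu(E_a)}{\#\PP^1(\oO_G)}.
\]
Here the denominator on the right is $1$ if $G=0$.
\end{corollary}

\begin{proof}
Reduced divisors have generating function $Z_C(u)/Z_{\PP^1}(u^2)$. With $v=u^{\deg p}$, its Euler factor is $(1+v)/(1-v)$ at a split $p$ and $1+v$ at a ramified $p$. Write $G=\sum i_p\,p$. In both cases the condition $D\ge R'$ multiplies the factor at $p\in G$ by $v^{i_p}/(1+v)$. Apply Lemma \ref{lem:zeta} to
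\[
H(u)=(1-u^2)(1-qu^2)\prod_{p\in G}\frac{u^{i_p\deg p}}{1+u^{\deg p}},
\]
and note that $\#\PP^1(\oO_G)=\prod_{p\in G}|p|^{i_p}(1+|p|^{-1})$.
\end{proof}

\subsection{Shifting the degrees}

Put $Y=g^{1/150}$, and divide the positive integers into the ranges
\[
I_0=[1,Y],\qquad I_j=(Y^j,Y^{j+1}]\quad(1\le j\le148),\qquad I_{149}=(Y^{149},\infty).
\]
Let $\Omega_j(D)$ count, with multiplicity, the points of $D$ with degree in $I_j$. Theorem \ref{thm:shift} rests on three propositions, proved in the subsections that follow.

\begin{proposition}\label{prop:typical}
There is an absolute $c>0$ such that all but $O(q^gg^{-c})$ effective divisors $D$ of degree $g+O(1)$ satisfy $0.97\log Y\le\Omega_j(D)\le1.03\log Y$ for every $j$.
\end{proposition}

Call a point of $\PP^1$ \emph{medium} if its degree lies in $(Y,Y^{149}]$. Call $D\in\cD$ \emph{clean} if every medium point of $\pi_*D$ has multiplicity one and lies outside $F$. Let $S(D)$ be the set of medium points of $\pi_*D$ outside $F$, and let $A(D)$ be the multiset of their degrees.

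We compare $A(D)$ with a random model. For $1\le j\le148$ put $\Lambda_j=\sum_{k\in I_j}1/k=\log Y+o(1)$. A multiset in $(Y,Y^{149}]$ has \emph{type} $\bn=(n_1,\dots,n_{148})$ if $n_j$ of its elements lie in $I_j$. Let $A_\bn$ be the random multiset of this type formed from independent samples, where a sample from $I_j$ equals $k$ with probability $1/(k\Lambda_j)$.

\begin{proposition}\label{prop:sieve}
Suppose $\cD\neq\emptyset$, and choose $D\in\cD$ uniformly.
\begin{enumerate}
\item The probability that $D$ is not clean is $O(gq^{-Y})$.
\item If $\sum n_j\le3\log g$, and $\Psi\ge0$ is any function supported on multisets of type $\bn$, then
\[
\Ex\,\Psi(A(D))\ll Y^{-148}\prod_{j=1}^{148}\frac{\Lambda_j^{n_j}}{n_j!}\cdot\Ex\,\Psi(A_\bn),
\]
uniformly in $\bn$ and $\Psi$.
\end{enumerate}
\end{proposition}

For a multiset $A=\{k_1,\dots,k_N\}$, let $\nu_A$ be the distribution of $\sum\varepsilon_ik_i$, where the $\varepsilon_i\in\{0,1\}$ are independent and uniform. Write $\nabla f(k)=f(k)-f(k-1)$.

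\begin{proposition}\label{prop:flat}
If $n_j\ge1.94\log Y$ for all $j$, then $\Ex\,\|\nabla\nu_{A_\bn}\|_\infty\ll Y^{-152}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
For $D\in\cD$, let $\Delta_D(k)$ count the decompositions $D=D_1+D_2$ into reduced divisors with $\deg D_1=k$. We must bound $\sum_{D\in\cD}\nabla\Delta_D(m)$. Call $D$ \emph{good} if it is a sum of two reduced divisors and
\[
1.94\log Y\le\Omega_j(D)\le2.06\log Y\qquad(0\le j\le149).
\]

Consider a pair counted by $\Wo(m,n)$ or $\Wo(m-1,n+1)$ whose sum is not good. One of its members is exceptional in Proposition \ref{prop:typical}. By Lemmas \ref{lem:E} and \ref{lem:dict}, either member determines the other up to $O(1)$ choices. So these pairs contribute $O(q^gg^{-c})$.

A good $D$ has at most $2^{2.06\log g}\le g^2$ subdivisors. By Proposition \ref{prop:sieve}(1), the good divisors which are not clean contribute $O(q^gg^3q^{-Y})$.

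Suppose $D$ is good and clean. Then $A(D)$ has type $(\Omega_j(D))_{1\le j\le148}$. Over each $p\in S(D)$, the divisor $D$ has a single point, of multiplicity one and degree $\deg p$. Since reducedness is checked one fibre at a time, this point may be assigned freely to $D_1$ or $D_2$. Hence $\Delta_D$ is the convolution of $2^{\#S(D)}\nu_{A(D)}$ with a nonnegative function of total mass at most $2^{\Omega_0(D)+\Omega_{149}(D)}\le Y^3$. Thus
\[
|\nabla\Delta_D(m)|\le Y^3\,2^{\#S(D)}\,\|\nabla\nu_{A(D)}\|_\infty .
\]
Sum over the types which occur, using Propositions \ref{prop:sieve}(2) and \ref{prop:flat}. The good clean divisors contribute
\[
\ll q^g\,Y^3\,Y^{-148}\,Y^{-152}\sum_\bn\prod_{j=1}^{148}\frac{(2\Lambda_j)^{n_j}}{n_j!}
\ll q^g\,Y^{3-148-152+296}=q^g/Y.\qedhere
\]
\end{proof}

\subsection{Points of a typical divisor}

We use the logarithmic derivative, as in \cite{HR}.

\begin{proof}[Proof of Proposition \ref{prop:typical}]
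Let $m=g+O(1)$ be the degree. Fix $j$ and $z\in\{0.97,1.03\}$, and put $z_d=z$ for $d\in I_j$ and $z_d=1$ otherwise. The Euler product gives
\[
\sum_{k\ge0}\phi_ku^k:=\sum_{D\ge0}z^{\Omega_j(D)}(u/q)^{\deg D}=\exp\sum_{k\ge1}\frac{\beta_ku^k}k,
\qquad \beta_k=q^{-k}\sum_{d\mid k}dN_d\,z_d^{k/d}.
\]
The terms with $d<k$ contribute $O(1.03^kq^{-k/2})=O((3/4)^k)$ to $\beta_k$. So \eqref{eq:pnt} gives $0\le\beta_k\ll1$. Using this for $k\le4\log_2g$, and the asymptotic in \eqref{eq:pnt} for larger $k$, we get
\[
\sum_{k\le m}\beta_k/k=\log g+(z-1)\log Y+O(\log\log g).
\]
Differentiating the generating function,
\[
m\phi_m=\sum_{k=1}^m\beta_k\phi_{m-k}\ll\sum_{k<m}\phi_k\le\exp\sum_{k\le m}\beta_k/k,
\]
so $\phi_m\ll Y^{z-1}(\log g)^{O(1)}$. A divisor which violates the bound $z\log Y$ has $z^{\Omega_j(D)}\ge Y^{z\log z}$. The number of these is therefore $\ll q^mY^{z-1-z\log z}(\log g)^{O(1)}$. Finally, $z-1-z\log z<0$.
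\end{proof}

\subsection{The sieve}

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
Choose $x$ and $y\ne0$ independently and uniformly in Lemma \ref{lem:param}. The restriction of $x$ to any effective divisor of degree at most $e$ is exactly uniform. Also $\Pr(y(p)=0)\le1/|p|$ for every $p$, whatever the size of $e'$.

(1) Let $p$ be medium. Suppose $p\in F$, and let $P$ be the point of $R$ above it. Then $\sigma_1(P)=0$, so $\sigma_2(P)\ne0$, and $P\le D$ forces $y(p)=0$. If $\overline P\ne P$, then $\sigma_1(\overline P)\ne0$, and given $y$ the condition $\overline P\le D$ determines $x(p)$. So $\Pr(p\le\pi_*D)\le2/|p|$. There are at most $g+1$ such $p$.

Suppose $p\notin F$. If $2p\le\pi_*D$, then either $\pi^*p\le D$, or $p$ splits and $2P\le D$ for some $P$ above it. The first condition says $x(p)=y(p)=0$. The second, given $y$ and $P$, determines $x$ on the divisor $2p$. The probability is at most $3/|p|^2$, and the sum of this over medium $p$ is $O(q^{-Y})$.

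(2) Fix $y$. For medium $p\notin F$, the event $p\in S(D)$ depends only on $x(p)$; let $\theta_p$ be its probability. A point $P$ over $p$ lies in $D$ exactly when $x(p)=-y(p)(\sigma_2/\sigma_1)(P)$, in local trivializations. Now $1$ and $\sigma_2/\sigma_1$ form a basis of the fibre of $\pi_*\oO_C$ at $p$. So $\sigma_2/\sigma_1$ takes distinct values at two split points, and at an inert point its value is outside the residue field of $p$. Therefore, if $y(p)\neq0$, then $|p|\theta_p$ is the number of points of degree $\deg p$ above $p$. If $y(p)=0$, then $|p|\theta_p=1$.

Only $O(g)$ points lie in $F$ or are zeros of $y$, and $C$ has $O(q^{k/2})$ inert points of degree $k$. By \eqref{eq:pnt},
\begin{equation}\label{eq:theta}
\sum_{\deg p=k}\theta_p=\frac{1+O(1/g)}k\quad(Y<k\le Y^{149}),\qquad
\Lambda:=\sum_p\theta_p=148\log Y+o(1).
\end{equation}

Let $S$ be a set of at most $3\log g$ medium points outside $F$, and put $\theta_S=\prod_{p\in S}\theta_p$. Let $K=2\lceil(\log g)^2\rceil$. Any $\#S+K$ medium points have total degree at most $e$, so the corresponding events are independent. Bonferroni's inequalities give
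\begin{align*}
\Pr(S(D)=S)&\le\theta_S\sum_{T\cap S=\emptyset,\ \#T\le K}(-1)^{\#T}\theta_T\\
&\le\theta_S\Big(\prod_{p\notin S}(1-\theta_p)+\frac{\Lambda^{K+1}}{(K+1)!}\Big)\ll Y^{-148}\theta_S.
\end{align*}
The last step uses $\sum_{p\in S}\theta_p=o(1)$ and $(3\Lambda/K)^{K+1}\ll1/g$.

Multiply by $\Psi$ and sum over $S$. Order the points within each range, dividing by $\prod n_j!$, and drop the requirement that they be distinct. By \eqref{eq:theta} we obtain the stated bound, since $(1+O(1/g))^{3\log g}\ll1$. It is uniform in $y$, so we may average over $y$.
\end{proof}

\subsection{Subset sums}

\begin{lemma}\label{lem:sums}
Let $k_1,\dots,k_N$ be independent random positive integers. Suppose the distribution of $k_i$ is unimodal, with point masses at most $\delta_i$. Put $\nu=\nu_{\{k_1,\dots,k_N\}}$. Then for every integer $t\ge1$,
\begin{align}
\Ex\sum_k\nu(k)^{t+1}&\le2^{t^2}\Big(2^{-N}+\sum_i2^{-i}\delta_i\Big)^t,\label{eq:high}\\
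\Ex\,\|\nabla\nu\|_2^2&\le2^{1-N}+4\sum_{i<l}2^{-l}\delta_i\delta_l.\label{eq:grad}
\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:high} is the probability that $t+1$ independent random subsets have equal sums. This equals $\Pr(\sum k_iv_i=0)$, where the $v_i\in\Q^{t+1}/\Q(1,\dots,1)$ are the images of independent uniform points of $\{0,1\}^{t+1}$. A subspace of $\Q^{t+1}$ of dimension $d+1$ projects injectively to some $d+1$ coordinates, so it contains at most $2^{d+1}$ points of the cube. Hence $v_i$ lies in a given $d$-dimensional subspace of the quotient with probability at most $2^{d-t}$.

Let $i_1<\dots<i_d$ be the indices at which the span of $v_1,\dots,v_i$ grows. At every other index, $v_i$ lies in the previous span. The codimensions of those spans add up to $(t-d)(N-d)+\sum_l(i_l-l)$. So a given list $i_1<\dots<i_d$ occurs with probability at most
\[
2^{t^2}\,2^{-N(t-d)}\prod_{l=1}^d2^{-i_l}.
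\]
Given all the $v_i$ and the other $k_i$, the equation $\sum k_iv_i=0$ determines $k_{i_1},\dots,k_{i_d}$. It therefore holds with probability at most $\prod\delta_{i_l}$. Summing over lists and over $0\le d\le t$ proves \eqref{eq:high}.

For \eqref{eq:grad}, let $X=\sum k_iv_i$, where now $v_i\in\{0,\pm1\}$ is the difference of two independent uniform bits. The left side equals $2\Pr(X=0)-2\Pr(X=1)$. Condition on the $v_i$. The case where all vanish contributes $2^{1-N}$. If exactly one is nonzero, then $X\ne0$ and the contribution is at most $0$. Otherwise let $i<l$ be the first two indices with nonzero $v$; a given pair occurs with probability $2^{-l}$. Let $f_i,f_l$ be the distributions of $v_ik_i$ and $v_lk_l$. The distribution of $X$ is $f_i*f_l$ convolved with a probability measure, so its values at $0$ and $1$ differ by at most $\|f_i\|_\infty\|\nabla f_l\|_1$. By unimodality this is at most $2\delta_i\delta_l$.
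\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Let $s=\lceil\frac43\log_2Y\rceil$. As $4/(3\log2)<1.94$, each $n_j\ge s$. Let $A'$ consist of the first $s$ samples from each of $I_{35},\dots,I_1$, and let $A''$ consist of the first $s$ samples from each of $I_{148},\dots,I_{36}$, listed in these orders. They are independent. Since $\nu_{A_\bn}$ is $\nu_{A'}*\nu_{A''}$ convolved with a probability measure,
\[
\|\nabla\nu_{A_\bn}\|_\infty\le\|\nabla\nu_{A'}\|_1\,\|\nu_{A''}\|_\infty .
\]
We apply Lemma \ref{lem:sums}, taking $\delta_i=Y^{-j}$ for a sample from $I_j$.

For $A''$ we have $2^{-N}=2^{-113s}\le Y^{-150}$. The samples from $I_j$ contribute at most $Y^{-4(148-j)/3-j}\le Y^{-148}$ to $\sum2^{-i}\delta_i$. So \eqref{eq:high} with $t=147$ and H\"older's inequality give
\[
\Ex\,\|\nu_{A''}\|_\infty\le\Big(\Ex\sum_k\nu_{A''}(k)^{148}\Big)^{1/148}\ll Y^{-147}.
\]

For $A'$ we have $2^{-N}=2^{-35s}\le Y^{-140/3}$. If $i<l$ and the $l$th sample is from $I_j$, then
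\[
2^{-l}\delta_i\delta_l\le Y^{-4(35-j)/3-2j}\le Y^{-142/3}.
\]
There are $O(s^2)$ such pairs, so \eqref{eq:grad} gives $\Ex\|\nabla\nu_{A'}\|_2^2\ll Y^{-140/3}$. The support of $\nabla\nu_{A'}$ has size $O(sY^{36})$. By Cauchy--Schwarz,
\[
\Ex\,\|\nabla\nu_{A'}\|_1\ll s^{1/2}Y^{18-70/3}\ll Y^{-5}.
\]
Multiplying the two estimates finishes the proof.
\end{proof}

\section{Equidistribution}\label{sec:eq}

\begin{proof}[Proof of Theorem \ref{thm:duke}]
By Lemma \ref{lem:dict} and Corollary \ref{cor:reduced} with $G=0$, we have $\mu_C(E_a)\to\mu(E_a)$ for every $a$. Taking $a=-d$ gives $\mu_C(d)\to\mu(d)$.
\end{proof}

For pairs we need a uniqueness statement.

\begin{lemma}\label{lem:unique}
Let $\lambda_1,\lambda_2$ be probability measures on $\{(d,d')\in\N^2:d+d'\equiv\epsilon \pmod 2\}$, each with first marginal $\mu$. If $\lambda_1[a,b]-\lambda_2[a,b]$ depends only on $a+b$, then $\lambda_1=\lambda_2$.
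\end{lemma}

\begin{proof}
Put $\lambda=\lambda_1-\lambda_2$ and write $\lambda[a,b]=f(a+b)$. The function $f$ vanishes off the parity class $\epsilon$. For $d,d'\ge1$, Lemma \ref{lem:E} gives
\[
|\lambda(d,d')|=|f(-d-d')|=|\lambda(d+d'-1,1)|\le\mu(d+d'-1)\ll q^{-d-d'}.
\]
Now take $d,b\ge1$ with $d+b\equiv\epsilon$. The row $\lambda(d,\cdot)$ has sum zero and is supported on $d'\equiv b$. On that parity class, $E_b(d')$ is constant for $d'<b$. Subtracting this constant,
\[
f(b-d)=\lambda[-d,b]=\sum_{d'\ge b}\lambda(d,d')\big(E_b(d')-q^{b+1}(1-q^{-2})\big)\ll q^{-d},
\]
with a constant depending only on $q$. Letting $d,b\to\infty$ with $b-d$ fixed shows that $f=0$. For all $d,d'\ge0$, the number $\lambda[-d,-d']$ is a positive multiple of $\lambda(d,d')$. Hence $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both marginals of $\mu_{C_i,L_i}$ equal $\mu_{C_i}$, which tends to $\mu$. So the sequence is tight, and any subsequential limit $\lambda$ is a probability measure with marginals $\mu$. It suffices to identify $\lambda$, so we pass to a subsequence converging to it.

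By Lemma \ref{lem:zeta}, the error in Theorem \ref{thm:shift} is $o(h)$. It follows from \eqref{eq:count} that
\begin{equation}\label{eq:relation}
\lambda[a,b]-\lim_i\frac{\Wd(m,n)}{2h}\quad\text{depends only on }a+b,
\end{equation}
provided the limit exists. We compute it from Lemma \ref{lem:diag}, putting $k=(r+a-b)/2$.

\vspace{2mm}\noindent\textbf{Case 1.} Suppose $r\to\infty$. Subdivisors of $R$ correspond to those of $F$, so by the divisor bound for polynomials there are $O(q^{r/4})$ of them. Since $m-k\ge g/3$, Lemma \ref{lem:zeta} shows that each one of degree $k$ lies in $O(hq^{-r/2})$ effective divisors of degree $m$. Hence $\Wd(m,n)\ll hq^{-r/4}$, and the limit in \eqref{eq:relation} is zero.

For $a+b\equiv\epsilon$ we have
\[
\mu^\epsilon[a,b]=2\mu(E_a)\mu(E_b)=\tfrac12q^{a+b+2}(1-q^{-2})^2,
\]
and otherwise $\mu^\epsilon[a,b]=0$. This too depends only on $a+b$. Lemma \ref{lem:unique} gives $\lambda=\mu^\epsilon$.

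\vspace{2mm}\noindent\textbf{Case 2.} Suppose $F$ is fixed. Let $\xi$ be uniform in $\PP^1(\oO_F)$, and let $G_\xi$ be the largest subdivisor of $F$ on which $\xi$ agrees with $[1:0]$. Then $\Pr(G_\xi\ge G)=1/\#\PP^1(\oO_G)$ for each $G\le F$. By Corollary \ref{cor:reduced} and M\"obius inversion over the subdivisors of $F$, the limit in \eqref{eq:relation} equals
\[
\mu(E_a)\Pr(\deg G_\xi=k).
\]
By Proposition \ref{prop:hecke}, this differs from $\mu_F[a,b]$ by a function of $a+b$. Both $\lambda$ and $\mu_F$ have first marginal $\mu$ and are supported on $d+d'\equiv r$. Lemma \ref{lem:unique} gives $\lambda=\mu_F$.
\end{proof}

\appendix
\section{Hecke measures}\label{sec:hecke}

The following is a version of the mean value formula of Rogers \cite{Ro}. We keep the notation $G_\xi$ of Section \ref{sec:eq}.

\begin{proposition}\label{prop:hecke}
Let $F$ be an effective divisor of degree $r$ on $\PP^1$. Then
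\[
\mu_F[a,b]-\mu(E_a)\Pr\big(\deg G_\xi=(r+a-b)/2\big)
\]
depends only on $F$ and $a+b$.
\end{proposition}

\begin{proof}
Both terms vanish unless $a+b\equiv r\pmod 2$, so assume this. By definition, $\mu_F[a,b]$ is the expected number of pairs of saturated line subbundles $\ell\subset V$ and $\ell'\subset V'$ with indices $a$ and $b$.

First count the pairs with $\ell'=\ell\cap V'$. The sheaf $V'$ is the preimage of a uniformly chosen line $\xi$ in $V|_F$. Given $V$ and $\ell$, choose coordinates on $V|_F$ in which $\ell$ is $[1:0]$. Then $\ell\cap V'=\ell(G_\xi-F)$, which has index $a+r-2\deg G_\xi$ in $V'$. These pairs give exactly the subtracted term.

In the remaining pairs, $\ell$ and $\ell'$ span the generic fibre. Twist so that $\deg V=a$. Then $\ell\cong\oO$ and $\ell'\cong\oO(i)$, where $i=(a-b-r)/2$. There are $(q-1)^2$ choices of these isomorphisms, and $\Aut V$ acts freely on the data consisting of $V',\ell,\ell'$ and such a choice. As $\mu(V)$ is proportional to $1/\#\Aut V$, the expected number of pairs is the total number of orbits, over all $V$, times a constant depending only on $q$ and $F$.

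An orbit is the same as a pair of rank two bundles $V'\subset V$ inside the generic fibre of $\oO\oplus\oO(i)$ such that:
\begin{itemize}
\item $V/V'\cong\oO_F$;
\item $\oO$ is a saturated subsheaf of $V$, and $\oO(i)$ is a saturated subsheaf of $V'$;
\item $V/(\oO\oplus\oO(i))$ has degree $a-i=(a+b+r)/2$.
\end{itemize}
Such a pair is specified by its lattices at the points of $\PP^1$, almost all of which are the standard ones. The first two conditions are local, and the third prescribes a sum of local degrees. Since $\oO(i)$ is locally trivial, the number of pairs depends only on $F$ and $(a+b+r)/2$.
\end{proof}

\end{document}
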